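\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem1}{Theorem 1}
\numberwithin{equation}{section}

\newcommand{\val}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}_2}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}

\title[Recovering the $2$-adic valuation]{Recovering the $2$-adic valuation from the pro-$2$ Galois group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koenigsmann and Strommen proved that a field with the same maximal pro-$2$ Galois group as $\Q$ carries a $2$-henselian valuation $v$ with residue field $\F$, with $v(2)$ minimal positive and with $[\Gamma_v:2\Gamma_v]=2$. We give a short, elementary and self-contained proof. The valuation ring is written down directly, as the set of all $x$ such that $1+8rx$ is a non-zero square for every rational $r$ with odd denominator. Three brief lemmas about this set replace the theory of rigid elements and the case-by-case computations of the original construction.
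\end{abstract}

\maketitle

\section{Introduction}

Orderings and valuations of a field $K$ can often be detected in its absolute Galois group, and even in the maximal pro-$p$ quotient $G_K(p)$. For valuations of residue characteristic different from $p$, the standard tool is the theory of rigid elements (\cite{aej}, \cite{koe}, \cite{ep}). Residue characteristic $p$ is harder, and the first unconditional result there was the following theorem of Koenigsmann and Strommen \cite{ks}.

\begin{theorem1}
Every field $K$ with $G_K(2)\simeq G_{\Q}(2)$ carries a non-trivial $2$-henselian valuation $v$ with residue field $\F$, whose value group $\Gamma_v$ has least positive element $v(2)$ and satisfies $[\Gamma_v:2\Gamma_v]=2$.
\end{theorem1}

The proof in \cite{ks} first shows that rational numbers have the same square classes in $K$ as in $\Q$. This uses the Albert--Brauer--Hasse--Noether theorem, and an appendix to exclude an exceptional case. The valuation is then obtained by applying the rigid element construction to the norm group of $K(\sqrt5)$. Verifying the hypotheses of that construction takes another appendix, with eight branching cases in one variable and fifteen cases in two. Further computations identify the maximal ideal and the residue field.

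There are two more recent approaches. Min\'a\v{c}, T\^an and Tho \cite{mtt} show that $G_{\Q}(2)$ is the only Demushkin group of rank $3$ of the form $G_K(2)$. They also determine the square classes of rational numbers without global class field theory, but for the valuation they rely on the computations of \cite{ks} (see \cite{mtt}, Remark 7.2). Pstr\k{a}gowski's proof of the Elementary Type Conjecture \cite{pst} produces valuations in far greater generality. It constructs a field topology, which is non-discrete by a consequence of the Hales--Jewett theorem and comes from a valuation by the Kowalsky--D\"urbaum theorem. That valuation is then modified, and identified by means of a recognition theorem of Efrat.

The proof given here uses none of these results. After a standard translation of the hypothesis in Section 2, it works only with the Hilbert symbol, and it has two steps.

Step 1 determines the square classes of rational numbers. We claim no novelty for its statement (\cite{ks}, Proposition 3.10; \cite{mtt}, Theorem 1.4) or for its method, which is to write one element as a sum in several ways, as in both of those papers. We include a short argument based on a single auxiliary element.

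Step 2 is the main simplification. We show directly that
\[
\val=\{x\in K : 1+8rx\in (K^\times)^2 \text{ for all } r\in\Z_{(2)}\}
\]
is the required valuation ring. The key point is that $\val=2\val\cup(1+2\val)$, so that elements of $\val$ can be approximated by integers, one binary digit at a time. This gives the ring axioms, the maximal ideal and the residue field together. A pigeonhole argument then shows that $\val$ is a valuation ring. Sets defined by finitely many conditions of this kind are the basic neighbourhoods in \cite{pst}, Section 2, following \cite{koe}. Non-degeneracy is used there, as it is here, to show that square classes are locally constant.

\section{Preliminaries}

\subsection{$2$-Henselian valuations}

A valuation $v$ on a field $F$ is \textbf{$2$-henselian} if it extends uniquely to the maximal pro-$2$ Galois extension $F(2)$. It is enough that $v$ extend uniquely to every Galois extension of degree $2$ (\cite{ep}, Theorem 4.2.2). The fundamental inequality $\sum e_if_i\le 2$ (\cite{ep}, Theorem 3.3.4) therefore gives the following criterion.

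\begin{fact}\label{hensel}
If $v$ has, on each quadratic extension of $F$, a prolongation with larger value group or larger residue field, then $v$ is $2$-henselian.
\end{fact}

\subsection{The Hilbert symbol}

We recall some Galois cohomology (\cite{serreG}, Chapter II; \cite{serreL}, Chapter XIV). If $F$ has characteristic $2$, then $H^2(G_F(2),\F)=0$. Otherwise $H^1(G_F(2),\F)=F^\times/(F^\times)^2$, and $H^2(G_F(2),\F)$ embeds in the $2$-torsion of the Brauer group, with cup products going to quaternion algebras. For $x,y\in F^\times$ we put $(x,y)=1$ if the cup product of $x$ and $y$ vanishes, that is, if the conic $xX^2+yY^2=Z^2$ has an $F$-point. We then call $x$ and $y$ \textbf{orthogonal}. Otherwise we put $(x,y)=-1$. One has $(x,-x)=1$, and $(x,1-x)=1$ for $x\neq1$.

For the next fact see \cite{serreA}, Chapters II and III, and \cite{serreL}, Chapters XIII and XIV. Its last assertion is local class field theory applied to $\Q(i)^\times\simeq\Z\times\Z/4\Z\times\Z_2^2$.

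\begin{fact}\label{q2}
The classes of $-1,2,5$ form a basis of $\Q^\times/(\Q^\times)^2$, and a $2$-adic unit is a square if and only if it is $1$ modulo $8$. The group $H^2(G_{\Q}(2),\F)$ has order $2$. The symbol of $\Q$ is non-degenerate, with $(-1,-1)=-1$ and $(5,x)=(-1)^{v_2(x)}$. The abelianisation of $G_{\Q(i)}(2)$ is $\Z/4\Z\times\Z_2^3$.
\end{fact}

\subsection{Field-theoretic interpretation of the hypothesis}

From now on $K$ is a field with $G_K(2)\simeq G_{\Q}(2)$, and $V=K^\times/(K^\times)^2$. We use the same letter for an element of $K^\times$ and for its class in $V$. The notation $x\sim y$ means that $x$ and $y$ are non-zero and have the same class.

\begin{prop}\label{symbol}
The field $K$ has characteristic $0$, the space $V$ has dimension $3$, and the symbol is a non-degenerate symmetric bilinear form on $V$. Moreover $(-1,-1)=-1$ and $2\not\sim1$.
\end{prop}

\begin{proof}
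Since $H^2(G_K(2),\F)$ has order $2$, the characteristic is not $2$, and the isomorphism of groups induces an isomorphism $V\simeq\Q^\times/(\Q^\times)^2$ which preserves symbols. By non-degeneracy, the class of $-1$ is characterised by the identity $(x,x)=(x,-1)$, so it too is preserved. Hence $(-1,-1)=-1$. As conics over finite fields have points, the characteristic is $0$.

Passing to the kernels of the characters given by $-1$, we get $G_{K(i)}(2)\simeq G_{\Q(i)}(2)$. By Fact \ref{q2}, this group has a homomorphism to $\Z/2\Z$ which does not lift to $\Z/8\Z$. By Kummer theory, $K(i)$ cannot contain the eighth root of unity $(1+i)/\sqrt2$. Thus $2\not\sim1$.
\end{proof}

The Galois group plays no further role. We use the symbol through two standard rules, which are also the tools of \cite{ks} and \cite{mtt}.

\begin{lemma}\label{rules}
\textup{(i)} If $x,y,z\in K^\times$, then
\begin{equation}\label{add}
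z=x+y\quad\Longrightarrow\quad (z,-xy)=(x,y).
\end{equation}

\textup{(ii)} If $(\alpha,\beta)=1$, then there is $x\in K$ with $x\sim\alpha$ and $1-x\sim\beta$.
\end{lemma}

\begin{proof}
For (i), expand $(x/z,y/z)=1$ using $(z,z)=(z,-1)$. For (ii), the conic $\alpha X^2+\beta Y^2=Z^2$ has a point, hence infinitely many. Choose one with $XYZ\ne0$ and put $x=\alpha X^2/Z^2$.
\end{proof}

In \eqref{add}, the condition $z\neq0$ is automatic when $-xy\not\sim1$. We will use this without comment.

\section{Step 1 of the proof: the square classes of rational numbers}

We first choose coordinates on $V$. Let $c$ be the class of $-2$. Since $(2,-1)=(2,-2)=1$, we have $(2,2)=1$ and $(c,c)=(c,-1)=-1$. So $c^\perp$ is a non-degenerate plane containing the non-trivial class $2$. Choose $a\in c^\perp$ with $(a,2)=-1$, and put $b=2a$, which has the same two properties. Then $(a,a)=(a,-1)=(a,2c)=-1$, likewise $(b,b)=-1$, and $(a,b)=(a,2)(a,a)=1$. Thus $a,b,c$ is an orthonormal basis of $V$, with
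\[
2\sim ab,\qquad -2\sim c,\qquad -1\sim abc.
\]
Every class is now a word in $a,b,c$. \emph{Two words are orthogonal exactly when they share an even number of letters, and multiplying a word by $-1$ gives the complementary word.}

The next lemma finds an analogue in $K$ of the numbers $4,5,6$ in $\Q$. Up to a change of variables, the pair $x,y$ in its proof and the final contradiction come from Case $B_1$ in Appendix B of \cite{ks}.

\begin{lemma}\label{triple}
After interchanging $a$ and $b$ if necessary, there is $t\in K$ with
\[
t-1\sim1,\qquad t\sim ac,\qquad t+1\sim a.
\]
\end{lemma}

\begin{proof}
Since $(bc,-1)=(b,a)=1$, Lemma \ref{rules}(ii) provides elements $x$ and $-y$ with
\[
x\sim bc,\quad x-1\sim1,\qquad y\sim ac,\quad y+1\sim a.
\]
By \eqref{add}, the element $x+1=(x-1)+2$ is orthogonal to $a$ and $c$, so its class is $1$ or $b$. Similarly $y+(-1)=(y+1)+(-2)$ is orthogonal to $ac$ and $b$, so its class is $1$ or $ac$. If $x+1\sim b$, take $t=x$ and interchange $a$ and $b$. If $y-1\sim1$, take $t=y$. Otherwise $x+1\sim1$ and $y-1\sim ac$, and the three sums
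\[
z=x+y=(x-1)+(y+1)=(x+1)+(y-1)
\]
give $(z,c)=-1$, $(z,bc)=1$ and $(z,b)=1$. This contradicts bilinearity.
\end{proof}

\begin{lemma}\label{threefive}
The classes of $-2,3,6$ form an orthonormal basis of $V$, and $5\sim-3$.
\end{lemma}

\begin{proof}
Take $t$ as in Lemma \ref{triple}, and put $p=2t-1$ and $q=2t+1$. Rule \eqref{add} gives, in turn,
\begin{align*}
p&=(t-1)+t=1+2(t-1): & (p,b)&=(p,c)=1,\\
q&=1+2t=t+(t+1): & (q,a)&=1,\quad (q,ab)=-1,\\
3&=2(t+1)+(-p): & (3,bp)&=(b,-p)=-1.
\end{align*}
In particular $p\sim a$ or $p\sim1$. We claim that $(3,ab)=-1$. If $p\sim a$, this is the last line. If $p\sim1$, that line says $(3,b)=-1$. In this case $q=p+2$ is orthogonal to $c$, so $q\sim b$. Then $3=q+(-2)(t-1)$ gives $(3,a)=(b,c)=1$, and the claim follows. Since $3=1+2$ is orthogonal to $c$, its class is $a$ or $b$. This proves the first assertion.

Next put $z=t^2+t-1$. The sums
\[
z=t^2+(t-1)=t(t+1)+(-1),\qquad 4z=q^2+(-5)
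\]
give $(z,-1)=1$, $(z,-2)=-1$ and $(z,5)=1$. So $(z,2)\ne(z,5)$, and $5\not\sim2$.

We no longer need $t$, so we may assume that $3\sim a$. Now $5=1+4=2+3$ gives $(5,abc)=1$ and $(5,ac)=-1$. Hence the class of $5$ is $ab\sim2$ or $bc\sim-3$, and the former has been excluded.
\end{proof}

The remaining primes follow by induction, in the spirit of Tate's computation of $K_2(\mathbb{Q})$ (\cite{milnor}, Section 11).

\begin{prop}\label{rationals}
There is an isometry $\iota:\Q^\times/(\Q^\times)^2\to V$ which sends the class of each non-zero rational number in $\Q$ to its class in $K$.
\end{prop}

\begin{proof}
Lemma \ref{threefive} applies to $\Q$ as well as to $K$. So there is an isometry $\iota$ with $\iota(n)\sim n$ for $n=-1,2,3,5$. Suppose that $n$ is the least positive integer with $\iota(n)\not\sim n$. Then $n$ is a prime $\geq7$.

Let $m\in\{2,4,8,10,12\}$. Then $\iota(m)\sim m$, and $\iota(n-m)\sim n-m$ because $0<|n-m|<n$. Applying \eqref{add} to $n=m+(n-m)$ in both fields, we see that $\delta=n\,\iota(n)$ is orthogonal to $\iota(m(m-n))$. The $2$-adic square class of the odd number $m-n$ depends only on $m$ modulo $8$. Comparing $m=4$ with $m=12$, and $m=2$ with $m=10$, shows that $\delta$ is orthogonal to $\iota(3)$ and $\iota(5)$. Taking $m=8$ shows that it is orthogonal to $\iota(2(8-n))$. These three classes span $V$, so $\delta=1$, a contradiction.
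\end{proof}

Thus every class in $V$ contains a rational number, and the classes and symbols of rational numbers can be read off from Fact \ref{q2}.

\section{Step 2 of the proof: construction of the valuation via approximation by integers}

Let $R=\Z_{(2)}$ be the ring of rational numbers with odd denominator, and put
\[
\val=\{x\in K: 1+8rx\sim1\text{ for all }r\in R\}.
\]
Clearly $R\val\subseteq\val$. By Proposition \ref{rationals}, $R\subseteq\val$ and $1/2\notin\val$. Factoring out $u$ shows that
\begin{equation}\label{perturb}
u+8x\sim u\qquad\text{for } u\in R^\times,\ x\in\val.
\end{equation}
In particular $1+8r(s+x)\sim1+8rs\sim1$ for $r,s\in R$ and $x\in\val$, so $R+\val\subseteq\val$.

\begin{lemma}\label{digits}
We have $\val=2\val\cup(1+2\val)$. Hence $\val=\Z+2^n\val$ for every $n\geq0$.
\end{lemma}

\begin{proof}
Only the inclusion $\subseteq$ needs proof. Let $x\in\val$ and put $f(r)=1+4rx$, so that $f(r)\sim1$ for $r\in2R$. Let $u\in R^\times$. Then $f(u)\neq0$, since otherwise $f(2u)=-1$. For $r\in R\setminus\{0,1\}$, apply \eqref{add} to $f(ru)=(1-r)+rf(u)$. As $(1-r,r)=1$, we obtain
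\begin{equation}\label{digit}
f(ru)\sim1\quad\Longrightarrow\quad(1-r,f(u))=1.
\end{equation}
Taking $r=2$ and $r=-4$ shows that $f(u)$ is orthogonal to $-1$ and $5$. So $f(u)\sim1$ or $f(u)\sim5$.

Suppose that $f(w)\sim1$ for some $w\in R^\times$. If $u\not\equiv w\pmod4$, take $r=w/u$. Then $1-r\in2R^\times$, so $(1-r,5)=-1$, and \eqref{digit} forces $f(u)\sim1$. Repeating this with $-w$ in place of $w$ covers the remaining units. Thus $f(r)\sim1$ for all $r\in R$, which says that $x\in2\val$.

Otherwise $f(u)\sim5$ for all $u\in R^\times$. Then the element $x-1$ of $\val$ satisfies
\[
1+4(x-1)=-3f(-1/3)\sim-15\sim1,
\]
so $x-1\in2\val$ by the previous paragraph.
\end{proof}

\begin{lemma}\label{ring}
The set $\val$ is a local ring, with maximal ideal $2\val$ and residue field $\F$.
\end{lemma}

\begin{proof}
We first show that $x+y\in\val$ for $x,y\in\val$. By Lemma \ref{digits} we may subtract integers and assume that $x,y\in4\val$. For $r\in R$ and $m\in\{2,3,5\}$, write
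\[
z=1+8r(x+y)=(m+8rx)+(1-m+8ry).
\]
Both $m$ and $1-m$ divide $4$ in $R$, so the two summands have the classes of $m$ and $1-m$. By \eqref{add}, $z$ is orthogonal to $m(m-1)$. Since $2,6,20$ span $V$, we get $z\sim1$, as required.

Now let $u\in U:=1+2\val$. By Lemma \ref{digits}, $u=m+8x$ with $m$ an odd integer and $x\in\val$. For $y\in\val$ and $r\in R$, additivity and \eqref{perturb} give
\[
u+8ry=m+8(x+ry)\sim m\sim u.
\]
Dividing by $u$ shows that $u^{-1}\val\subseteq\val$. In particular $u^{-1}=1-(u-1)/u$ lies in $U$, and so also $u\val\subseteq\val$. Every element of $\val$ has the form $u$ or $u-1$ with $u\in U$, so $\val$ is a ring. The ideal $2\val$ is proper, and its only other coset is $U$, which consists of units.
\end{proof}

The last lemma rests on a finite form of the Baire category argument. By a \textbf{ball} we mean a set $s+2^nR$ with $s\in R$ and $n\geq0$.

\begin{lemma}\label{valring}
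The ring $\val$ is a valuation ring of $K$.
\end{lemma}

\begin{proof}
Let $x\in K^\times$. Among the balls not containing $-x$, choose one, say $B=s+2^nR$, on which the function $r\mapsto x+r$ takes the fewest square classes. Let $\alpha$ be one of these classes. By minimality, $\alpha$ is taken on every ball contained in $B$.

We claim that $x+r\sim\alpha$ for all $r\in B$. Any class in $V$ has a representative $d\in2^nR$. The ball $r-d(1+8R)$ is contained in $B$, so it has an element $w$ with $x+w\sim\alpha$. As $r-w\sim d$, applying \eqref{add} to $x+r=(x+w)+(r-w)$ gives
\[
(x+r,-\alpha d)=(\alpha,d)=(\alpha,-\alpha d).
\]
Since $-\alpha d$ runs through $V$, the claim follows from non-degeneracy.

Dividing by $x+s$, we get $1+2^nr/(x+s)\sim1$ for all $r\in R$. So there is a least integer $k\geq0$ for which $y=2^k/(x+s)$ lies in $\val$. Then also $xy=2^k-sy\in\val$. If $y$ is a unit, then $x\in\val$. If not, then $y\in2\val$, so $k=0$ by minimality. In that case $xy=1-sy$ is a unit, and $x^{-1}=y/(xy)\in\val$.
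\end{proof}

We can now finish the proof of the main theorem.

\begin{proof}[Proof of Theorem 1]
Let $v$ be the valuation with ring $\val$. By Lemma \ref{ring}, its residue field is $\F$ and its maximal ideal is $2\val$. So $v$ is non-trivial and $v(2)$ is the least positive element of $\Gamma_v$. In particular $v(2)\notin2\Gamma_v$. As $V$ is generated by $2$ and the units $-1$ and $5$, we have $[\Gamma_v:2\Gamma_v]=2$.

The quadratic extensions of $K$ are the fields $K(\sqrt d)$ with $d\in\{-1,\pm2,\pm5,\pm10\}$. Prolong $v$ to one of them. If $d=\pm2$ or $\pm10$, then $\sqrt d$ has value $v(2)/2\notin\Gamma_v$. If $d=-1$ or $-5$, then so does $1+\sqrt d$, because its square is $(1+d)+2\sqrt d$ and $4$ divides $1+d$. If $d=5$, then $(1+\sqrt5)/2$ reduces to a root of $X^2+X+1$, which does not lie in $\F$. By Fact \ref{hensel}, $v$ is $2$-henselian.
\end{proof}

\end{document}
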